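# A short proof of topological recursion for the O(n) loop model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot and Eynard proved that the generating series of maps carrying self-avoiding loops satisfy topological recursion. We give a short, self-contained proof. Its main step is a variant of Cauchy's formula that holds for arbitrary functions. This formula solves the loop equations before anything is known about the behaviour of the unknown function on the cut. The proof works for every complex loop weight.

## 1. Introduction

Topological recursion [E, EO] computes generating series of surfaces of all topologies from those of discs and cylinders. For the O(n) loop model it is the main theorem of Borot and Eynard [BE, Theorem 4.2]. The difficulty is that the loop equation for an unknown $W(x)$ also contains $W(-x)$, so a nonlocal operator has to be inverted. Three ways to do this are known.

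1. **Elliptic functions.** The proof in [BE], written for $-2<n<2$, uses an elliptic parametrisation and the explicit cylinder function of [EK]. It shows that the correlators solve a linear equation on the cut. A Cauchy formula for such solutions then comes from the residue theorem on a torus.

2. **Abstract loop equations.** Borot, Eynard and Orantin [BEO] deduce the recursion from linear and quadratic loop equations and a "solvability" property; see also [Bo]. To check solvability, one continues all correlators across the cut, constructs a Cauchy kernel, and proves a uniqueness theorem for a nonlocal Riemann–Hilbert problem.

3. **Bijections.** Borot, Giacchetto and Merkens [BGM] iterate Tutte's decomposition until the topology changes, and enumerate the resulting "skin maps". A further decomposition, of pointed discs, fixes an integration constant. They obtain a formal recursion, which gives the residue formula for real weights under analytic assumptions.

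The last two methods also cover more general models, and the third gives each term a combinatorial meaning. Our aim is only to simplify the proof of the theorem of [BE].

**What is new.** We replace these three mechanisms by the Lemma in Section 3, which takes a few lines to prove. Like the Cauchy formula of [BE], it is used to pair the unknown with a primitive of the cylinder function. The new observation is that neither function needs to satisfy any equation. The Lemma gives at once the contour formula (7), an analytic counterpart of [BGM, Theorems A and B]. The analytic properties of the higher correlators then follow as conclusions.

We need no explicit solution, no uniqueness theorem, and no combinatorial decomposition beyond the loop equations themselves. Elliptic functions occur only at the end, to restate the result in the coordinate of [BE].

Section 3 is the whole proof, starting from the loop equations. Section 4 derives those equations and the one-cut property of the disc from the definition of the model. No result of the cited papers is assumed.

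Several ingredients are standard. Step 1 is the collective-field form of the loop equations (see [K]). For $n=0$, inversion of the linearised equation by a contour integral appears in [CE]. Section 4 uses Tutte's root-edge removal [T], the rings of [BBG], and a count of zeros as in [BE, Appendix A].

## 2. Statement

### The model

Fix $n,t_3,\dots,t_d\in\mathbb C$ and $c\in\mathbb C\setminus\{0\}$. Put
$$\xi=x-\frac c2,\qquad V'(x)=\xi-\sum_{j=3}^d t_j\xi^{j-1}.$$
A *configuration* of type $(g,k)$, with $k\ge1$, is a connected map on the oriented surface of genus $g$ with three kinds of faces:

- $k$ labelled boundaries, of degrees $\ell_i\ge1$, each with a marked side called its root;
- empty $j$-gons, of weight $t_j$;
- triangles crossed by an arc joining two of their sides, of weight $\theta=-1/c$.

The arcs must close up into loops. Each loop has weight $n$ and each vertex has weight $t$. The map reduced to a point counts as a configuration of type $(0,1)$ with $\ell_1=0$. Let $T_g(\ell_1,\dots,\ell_k)$ be the total weight, and set
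$$W_g(x_1,\dots,x_k)=\sum_{\ell_1,\dots,\ell_k}T_g(\ell_1,\dots,\ell_k)\prod_i\xi_i^{-\ell_i-1},\qquad W_{-1}=0.$$
We write $W_{g,k}$ to display the number of variables. A type is *stable* if $2g-2+k>0$.

Throughout, $I=(x_2,\dots,x_k)$. An unlabelled sum runs over $h+h'=g$ and $J\sqcup J'=I$. A prime on the sum excludes the terms with $(h,J)$ or $(h',J')$ equal to $(0,\emptyset)$.

### Regular solutions of the loop equations

Let $D\subset\mathbb C$ be the interior of a smooth Jordan curve $\Gamma$, with $\overline D\cap(-\overline D)=\emptyset$. Let $\Omega=\widehat{\mathbb C}\setminus\overline D$. We use two spaces:

- $\mathcal O$, the functions holomorphic near $\overline D$;
- $\mathcal E$, the functions holomorphic near $\overline\Omega$ that are $O(x^{-2})$ at infinity.

A function given near $\Gamma$ lies in one of these spaces if it extends to an element of it. For $f$ holomorphic near $\overline\Omega$, note that $f(-x)\in\mathcal O$, and define near $\Gamma$
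$$\Delta f(x)=2f(x)+nf(-x).$$

A *regular solution* is a family of symmetric functions $W_{g,k}$, holomorphic near $\overline\Omega^{\,k}$, with $W_{g,k}(\cdot,I)\in\mathcal E$ for $(g,k)\ne(0,1)$, that satisfies two conditions.

**(L) Loop equations.** For all $g,k$ and $I\in\Omega^{k-1}$, the following function of $x$ lies in $\mathcal O$:
$$\begin{aligned}
&W_{g-1}(x,x,I)+nW_{g-1}(x,-x,I)+\sum W_h(x,J)\big[W_{h'}(x,J')+nW_{h'}(-x,J')\big]\\
&\qquad+\sum_{i=2}^k\frac{W_g(x,I\setminus x_i)}{(x-x_i)^2}-V'(x)W_g(x,I).
\end{aligned}$$

**(R) Regularity.** Put $y=\Delta W_{0,1}-V'$. The function $y^2$, which lies in $\mathcal O$ by (L) (see Step 1), has exactly two zeros $a,b$ in $\overline D$. They are simple and lie in $D$.

This includes the setting of [BE]. There the correlators are holomorphic off a segment $[a,b]\subset(0,\infty)$, and $y/\sqrt{(x-a)(x-b)}$ is holomorphic and nonzero on the segment. One takes for $D$ a thin neighbourhood of it.

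Let $\Sigma$ be the double cover of $\overline D$ branched at $a,b$. It is an annulus, with an involution $z\mapsto\bar z$ that fixes $x$ and changes the sign of $y$. We identify $\Gamma$ with the boundary component on which $y$ has its original value. The odd holomorphic functions on $\Sigma$ form $y\mathcal O$. If poles at $a,b$ are allowed, the even functions form $\mathcal M=\mathcal O[y^{-2}]$ and the odd ones form $y\mathcal M$.

Let $\gamma\subset D$ be a smooth arc from $a$ to $b$, and define
$$\mathcal F=\{f\in\mathcal E:\ \Delta f\in y\mathcal M\}.$$
For $f\in\mathcal F$, the formula $f=\frac12\Delta f-\frac n2f(-x)$ continues $f$ to $\Sigma$, with poles only at $a,b$. It gives
$$f(z)+f(\bar z)+nf(-x)=0. \tag{1}$$
Thus $f$ is holomorphic off $\gamma$, and its two boundary values on $\gamma$ add up to $-nf(-x)$. In the language of [BE], it is a one-cut solution of the homogeneous linear equation.

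### The theorems

For stable types, put $\omega_g=W_g\,dx_1\cdots dx_k$. For the cylinder, put
$$\omega_0(x_1,x_2)=\Big(W_0(x_1,x_2)+\frac{\alpha}{(x_1-x_2)^2}+\frac{\beta}{(x_1+x_2)^2}\Big)dx_1dx_2,$$
with arbitrary constants $\alpha,\beta$. The choice $(\alpha,\beta)=(2,-n)/(4-n^2)$ gives the form $\overline\omega_2^{(0)}$ of [BE]. The other usual choice is $(1,0)$.

**Theorem 1.** *For every $n\in\mathbb C$, every regular solution and every stable type $(g,k)$, the following hold.*

**(a)** *$W_{g,k}$ is a finite sum of products $f_1(x_1)\cdots f_k(x_k)$ with $f_i\in\mathcal F$. In particular, it is a one-cut solution of (1) in each variable.*

**(b)** *For $x_1,\dots,x_k$ outside $\pm\overline D$, and hence under analytic continuation in these variables,*
$$\omega_g(x_1,I)=\sum_{p=a,b}\operatorname*{Res}_{z=p}\frac{\int_{\bar z}^{z}\omega_0(x_1,\cdot)}{2\,y(z)\,dx(z)}\Big[\omega_{g-1}(z,\bar z,I)+{\sum}'\omega_h(z,J)\,\omega_{h'}(\bar z,J')\Big]. \tag{2}$$
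*For $(g,k)=(1,1)$, the bracket means*
$$-\big(W_0(x,x)+nW_0(x,-x)+W_0(-x,-x)\big)\,dx^2.$$
*In all other cases, $\bar z$ may be replaced by $z$ in any term of the bracket, provided the sign of that term is changed.*

**(c)** *Suppose that $\gamma$ is a real segment, with $|a|<|b|$. In the elliptic coordinate $u$ of [BE], recalled in Step 5, $\omega_{g,k}$ extends meromorphically to $\mathbb C^k$. Modulo the lattice $\mathbb Z+\tau\mathbb Z$, its poles in each variable lie only at the two points where $x(u)=a$ or $b$.*

**Theorem 2.** *There are a disc $D$ centred at $c/2$ and an $\varepsilon>0$, both independent of $(g,k)$, such that for $0<|t|<\varepsilon$ the generating series converge and form a regular solution. If all weights are real and $t>0$, then $a$ and $b$ are real.*

Together these give the main theorem of [BE], including its one-cut input. Section 5 compares the conventions.

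## 3. Proof of Theorem 1

Write $\langle F\rangle=\frac1{2\pi i}\oint_\Gamma F(x)\,dx$, with $\Gamma$ counterclockwise. This vanishes on $\mathcal O$ and on $\mathcal E$.

**Lemma.** *Let $f,\phi\in\mathcal E$ be arbitrary, and let $x_1\in\Omega$. If $H$ is any primitive of $\Delta\phi(x)+(x-x_1)^{-2}$ near $\Gamma$, then*
$$\langle H\,\Delta f\rangle=2f(x_1).$$

*Proof.* Let $\Phi$ be the primitive of $\phi$ near $\overline\Omega$ that vanishes at infinity. The primitives in question are
$$H(x)=2\Phi(x)-n\Phi(-x)+\frac1{x_1-x}+\text{const}. \tag{3}$$
Multiply by $2f(x)+nf(-x)$ and discard the terms in $\mathcal O$ or $\mathcal E$. With $\psi(x)=\Phi(x)f(-x)$, this leaves
$$\langle H\Delta f\rangle=2\Big\langle\frac{f(x)}{x_1-x}\Big\rangle+2n\,\big\langle\psi(x)-\psi(-x)\big\rangle.$$
The first term is $2f(x_1)$, by Cauchy's formula. The function $\psi$ is holomorphic outside $D\cup(-D)$ and is $O(x^{-2})$ at infinity. Therefore
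$$\oint_{\partial D}\psi(x)\,dx=-\oint_{\partial(-D)}\psi(x)\,dx=\oint_{\partial D}\psi(-x)\,dx,$$
and the second term vanishes. ∎

### Step 1. Complete the square

Put $Y_g(x;I)=\Delta_xW_g(x,I)$, with two exceptions:
$$Y_0(x)=y(x),\qquad Y_0(x;x_1)=\Delta_xW_0(x,x_1)+\frac1{(x-x_1)^2}.$$
In every case $Y_g(x;I)=2W_g(x,I)+R_g(x;I)$ with $R_g(\cdot;I)\in\mathcal O$. So, modulo $\mathcal O$,
$$\begin{aligned}
\Delta_x\Delta_{x'}W_{g-1}(x,x',I)\big|_{x'=x}&\equiv4W_{g-1}(x,x,I)+4nW_{g-1}(x,-x,I),\\
\sum Y_h(x;J)Y_{h'}(x;J')&\equiv4\sum W_h(x,J)\big[W_{h'}(x,J')+R_{h'}(x;J')\big].
\end{aligned}$$
The right sides add up to four times the expression in (L). Hence the sum of the left sides lies in $\mathcal O$. For the disc and the cylinder this says
$$y^2\in\mathcal O,\qquad y\,Y_0(\cdot;x_1)\in\mathcal O. \tag{4}$$
For stable types it says
$$2y\,Y_g(\cdot;I)+Q_g(\cdot;I)\in\mathcal O, \tag{5}$$
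where
$$Q_g(x;I)=\Delta_x\Delta_{x'}W_{g-1}(x,x',I)\big|_{x'=x}+{\sum}'Y_h(x;J)Y_{h'}(x;J').$$
The function $Q_g$ involves only types with smaller $2g-2+k$, and no disc.

### Step 2. Solve the equation

Fix $x_1\in\Omega$. The form $dx/y$ is holomorphic and odd on $\Sigma$. By (4), so is $Y_0(x;x_1)\,dx$. Its period on $\Gamma$ vanishes by (3), so it is exact on the annulus $\Sigma$. Its odd primitive lies in $y\mathcal O$, which defines a kernel $K$:
$$\frac12\int_{\bar z}^zY_0(\cdot;x_1)\,dx=y(z)\,K(x_1,x),\qquad K(x_1,\cdot)\in\mathcal O. \tag{6}$$

Apply the Lemma with $\phi=W_0(\cdot,x_1)$, $H=yK$ and $f=W_g(\cdot,I)$. It gives $2W_g(x_1,I)=\langle KyY_g\rangle$. Since $K\in\mathcal O$, equation (5) turns this into
$$\boxed{\;W_g(x_1,I)=-\tfrac14\big\langle K(x_1,x)\,Q_g(x;I)\big\rangle.\;} \tag{7}$$
This is already a recursion for all stable types. It remains to write it with residues.

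### Step 3. Shrink the contour

We prove (a) by induction on $2g-2+k$. First we show that
$$Q_g(\cdot;I)\in y^{-2N}\mathcal O\quad\text{for some $N$ independent of $I$.} \tag{8}$$

Suppose $(g,k)\ne(1,1)$. By the induction hypothesis and (4), $Q_g$ is a finite sum of products of two elements of $y\mathcal M$, whose pole orders are bounded independently of $I$. This gives (8).

For $(g,k)=(1,1)$, consider the symmetric holomorphic function near $\Gamma\times\Gamma$
$$P(x,x')=y(x)y(x')\Big[2+(x-x')^2\Big(\Delta_x\Delta_{x'}W_0(x,x')+\frac n{(x+x')^2}\Big)\Big].$$
For $x'$ just outside $\Gamma$, it equals
$$(x-x')^2\,y(x')\,y(x)\big[2Y_0(x;x')+nY_0(x;-x')\big],$$
so it lies in $\mathcal O$ as a function of $x$, by (4). By symmetry, we may apply Cauchy's formula in each variable in turn, on a contour slightly larger than $\Gamma$. The resulting double integral extends $P$ holomorphically to a neighbourhood of $\overline D\times\overline D$. Since differentiation preserves $y\mathcal M$,
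$$Q_1(x)=\frac12\,\partial_{x'}^2\frac{P(x,x')}{y(x)y(x')}\bigg|_{x'=x}-\frac n{4x^2}\in\mathcal M.$$
This proves (8) in the remaining case.

Now (5) and (8) give $Y_g(\cdot;I)\in y\mathcal M$, that is, $W_g(\cdot,I)\in\mathcal F$. By the residue theorem, (7) becomes
$$W_g(x_1,I)=-\frac14\sum_{p=a,b}\operatorname*{Res}_{x=p}K(x_1,x)\,Q_g(x;I)\,dx. \tag{9}$$
So $W_g(\cdot,I)$ is a linear combination of the $2N$ functions $\partial_x^mK(\cdot,p)$, with $m<N$ and $p\in\{a,b\}$.

As $I$ varies, the functions $W_g(\cdot,I)$ therefore span a finite-dimensional subspace of $\mathcal F$. Choose a basis $(f_i)$ of this subspace and points $q_j\in\Omega$ with $f_i(q_j)=\delta_{ij}$. Then $W_g(x_1,I)=\sum_if_i(x_1)W_g(q_i,I)$. By symmetry, the same expansion applies to each variable in turn. This proves (a) and completes the induction.

### Step 4. Identify (9) with (2)

By (a) and (4), each term of the bracket in (2) is a sum of terms $f_1(z)f_2(\bar z)\,dx^2$. Here $f_i=\frac12A_i+B_i$, where $A_i\in y\mathcal M$ is the corresponding factor in $Q_g$ and $B_i\in\mathcal O$. The constants $\alpha,\beta$ affect only the $B_i$.

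Likewise, the coefficient of $\omega_0(x_1,\cdot)$ is $\frac12Y_0(\cdot;x_1)+B$ with $B\in\mathcal O$. Since $\int_{\bar z}^zB\,dx=0$, equation (6) shows that the kernel in (2) is
$$\frac{K(x_1,x)\,dx_1}{2\,dx}.$$

Functions in $\mathcal O$ contribute no residue against $K\,dx$. Neither do odd functions, since a residue at a fixed point is invariant under the involution. Modulo these two kinds of functions,
$$f_1(z)f_2(\bar z)\equiv-\tfrac14A_1A_2\equiv-f_1(z)f_2(z).$$
Thus the bracket, in any of its stated versions, may be replaced by $-\frac14Q_g\,dx^2\,dx_2\cdots dx_k$. For $(1,1)$ the same holds by the first congruence of Step 1.

Finally, a residue at $p$ on $\Sigma$ is twice the corresponding residue in the $x$-plane. So (2) is (9), which proves (b).

### Step 5. Pass to the elliptic coordinate

Let $x(u)$ invert the integral
$$u=\text{const}\cdot\int_{-a}^x\frac{ds}{\sqrt{(s^2-a^2)(s^2-b^2)}},$$
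normalised so that the integral from $-a$ to $-b$ gives $u=\frac12$. We use only the classical properties of this parametrisation. The function $x(u)$ is even and $1$-periodic, and $x(u+\tau)=-x(u)$ for a number $\tau\in i\mathbb R_{>0}$. It maps the cylinder $\{0<\operatorname{Im}u<|\tau|\}/\mathbb Z$ conformally onto the sphere minus $\pm\gamma$. Near the circle $\operatorname{Im}u=|\tau|$, it parametrises the part of $\Sigma$ near $\gamma$. There the involution is $u\mapsto2\tau-u$, with fixed points $\tau$ and $\tau+\frac12$.

For $f\in\mathcal F$, the function $w(u)=f(x(u))\,x'(u)$ is odd and holomorphic on the strip $|\operatorname{Im}u|<|\tau|$. It extends meromorphically across both edges, with poles only where $x(u)=a$ or $b$. Near the upper edge, (1) reads
$$w(u)=n\,w(u-\tau)-w(u-2\tau). \tag{10}$$
This recurrence and oddness extend $w$ to $\mathbb C$, with poles only in $\frac12\mathbb Z+\tau\mathbb Z$. Applying this to each factor in (a) proves (c). ∎

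## 4. Proof of Theorem 2

Choose $r>0$ so small that the closure of $D=\{|\xi|<2r\}$ contains neither $x=0$ nor any zero of $V'$ other than $\xi=0$.

### Convergence

There are at most $C_g\,81^e$ rooted maps of genus $g$ with $e$ edges. To see this, contract a spanning tree. The map is determined by the resulting rooted one-vertex map and a word of length $2e$ in three letters. The word records the tour around the tree from the root: first passage along a tree edge, second passage, or crossing of another half-edge. Repeat the operation on the dual of the one-vertex map. What remains has one vertex and one face, hence $2g$ edges, which leaves finitely many possibilities.

A rooted map underlies at most $2^e(2e)^{k-1}$ configurations, since it suffices to choose the crossed edges and the other roots. Inner faces have degree at least $3$, so Euler's formula gives
$$e\le3(v+2g-2+k), \tag{11}$$
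where $v$ is the number of vertices.

For $|\xi_i|\ge r$, a configuration contributes at most $r^{-k}C^e|t|^v$ in absolute value, with $C\ge1$ independent of $(g,k)$. Hence all the series converge for $|t|<(162\,C)^{-3}$, uniformly on $|\xi_i|\ge r$. Their symmetry and their decay at infinity follow from the definition.

### The loop equations

Fix $L=(\ell_2,\dots,\ell_k)$ and put
$$U(p,q)=T_{g-1}(p,q,L)+\sum T_h(p,L_J)\,T_{h'}(q,L_{J'}).$$
For $\ell\ge1$, we claim that
$$\begin{aligned}
T_g(\ell,L)={}&\sum_jt_jT_g(\ell+j-2,L)+\sum_{i=2}^k\ell_i\,T_g(\ell+\ell_i-2,L\setminus\ell_i)+\sum_{p+q=\ell-2}U(p,q)\\
&+n\sum_{p\ge1,\ q\ge0}\binom{p+q-1}{q}\theta^{p+q}\,U(\ell+p-2,q).
\end{aligned} \tag{12}$$

Look at the face across the root edge of the first boundary. If it is an empty polygon or another boundary, erasing the edge merges the two faces. If it is the first boundary itself, erasing the edge splits that boundary in two, and either lowers the genus or disconnects the map. These are Tutte's cases, and they give the first line.

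Otherwise the face is a triangle crossed by a loop. The triangles along this loop form a ring. It has $p\ge1$ uncrossed sides on the rim glued to the root, and $q\ge0$ on the other rim. Read from the given triangle, there are $\binom{p+q-1}q$ such rings, each of weight $n\theta^{p+q}$.

Replace the ring by a $p$-gon and a $q$-gon, glued as its two rims were. If $q=0$, the second rim becomes the map reduced to a point. This operation cuts the surface along the loop and preserves the vertices. Make the $q$-gon a boundary, rooted at the first side met along the ring. Then erase the root edge, merging the $p$-gon with the first boundary. Given the ring, these steps are reversible, which yields the second line of (12).

Now use the expansions
$$\Big(-x-\frac c2\Big)^{-q-1}=\sum_{p\ge1}\binom{p+q-1}q\theta^{p+q}\xi^{p-1},\qquad\frac1{(x-x_i)^2}=\sum_{m\ge1}\frac{m\,\xi^{m-1}}{\xi_i^{m+1}}.$$
They show that (12) is the vanishing of the coefficient of $\xi^{-\ell}\prod_i\xi_i^{-\ell_i-1}$ in the expression in (L).

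At each order in $t$, that expression is a rational function of $x$, by (11). We have just shown that it has no pole at $c/2$, so its finite poles lie among $-c/2,x_2,\dots,x_k$. The series in $t$ converges uniformly near $\Gamma$. By the maximum principle its sum lies in $\mathcal O$, which proves (L).

### Regularity

By (11), $W_{0,1}=t/\xi+O(t^2)$. Hence $y^2\to V'^2$ uniformly on $\Gamma$ as $t\to0$. By (4) and Rouché's theorem, for small $t$ the function $y^2$ has no zero on $\Gamma$ and two zeros in $D$, counted with multiplicity.

If the two zeros coincided, $y^2$ would have a square root in $\mathcal O$, and so $y\in\mathcal O$. This is impossible for $t\ne0$, because $\langle y\rangle=2t$. Thus (R) holds.

Finally, Cauchy's formula gives $y^2(c/2)=\langle y^2/\xi\rangle=-4t+O(t^2)$. For real weights, $y^2$ is real on the real diameter of $D$ and positive at its ends. So for small $t>0$ both zeros are real. ∎

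## 5. Comparison with the conventions of [BE]

**Triangle weight.** The text of [BE] gives a crossed triangle the weight $-c$. Its matrix integral and its loop equations correspond to $-1/c$, the weight used here.

**Signs.** In (2), forms are pulled back by the involution, so $dx(\bar z)=dx(z)$. In [BE], the coefficient of $du$ is evaluated at $\bar u$, without the factor $d\bar u/du=-1$. This accounts for the factor $-\frac12$ in their kernel, and for the absence of a sign when they replace $\bar u$ by $u$. They allow that replacement in the first term only; Step 4 shows that it is valid in every term.

The exceptional $(1,1)$ bracket is printed in [BE] with the sign that belongs with the kernel in (2). As a check, take $n=0$ and $V'=\xi$, and put $s=\sqrt{\xi^2-4t}$. Then
$$y=-s,\qquad K(x_1,x)=-\frac1{s(x_1)(x_1-x)},\qquad Q_1=\frac{4t}{s^4}.$$
Formula (7) gives $W_{1,1}=t/s^5$. Its first term $t\,\xi^{-5}$ counts the square glued into a torus.

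**Poles.** The location of the poles in [BE] must be read modulo $\mathbb Z+\tau\mathbb Z$, the lattice that defines their spectral curve, as in Theorem 1(c). Indeed, for $n\ne0$, equation (10) carries a pole at $\tau$ to a pole at $2\tau$, where $x=-a$.
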